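\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tder}{\partial_t}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\iQ}{\int_{Q_T}}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator*{\osc}{osc}

\title[A saturated magnetic fluid mixing with a non-magnetic fluid]{Global existence of weak solutions for a saturated magnetic fluid mixing with a non-magnetic fluid in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a diffuse interface model for the three-dimensional flow of a magnetic and a non-magnetic fluid. It couples the Navier--Stokes, Cahn--Hilliard and Landau--Lifshitz--Gilbert equations. The saturation constraint is imposed exactly, and the exchange coefficient vanishes in the non-magnetic phase. We prove that global weak solutions exist for finite energy data, with no restriction on their size, symmetry or topology. The solutions are limits of Ginzburg--Landau approximations whose stress tensors converge strongly, and their magnetization is continuous in space at almost every time.
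\end{abstract}
\maketitle

\noindent{\bf Key words}. Cahn--Hilliard equations, degenerate exchange energy, frequency function, Landau--Lifshitz--Gilbert equation, Navier--Stokes equations, saturation constraint, weak solution.

\smallskip
\noindent{\bf AMS subject classifications}. Primary: 35Q35. Secondary: 35D30, 35Q60, 58E20, 76T99.

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded smooth domain filled with two viscous incompressible fluids, only one of which is magnetic. We fix $T>0$ and write $Q_T=\Omega\times(0,T)$. The order parameter $\phi$ is the concentration of the magnetic fluid, so the pure phases are $\phi=0$ and $\phi=1$. The magnetization is $m=\phi_+M$, where $\phi_+=\max\{\phi,0\}$ and the direction $M$ is a unit vector, defined where $\phi>0$. With the velocity $v$, the pressure $p$, the chemical potential $\mu$ and the stray field $H=H[m]$, we consider the system
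\begin{equation}\label{sys}
\begin{aligned}
\tder v+(v\cdot\nabla)v-\nu\Delta v+\nabla p&=-\dvr\bigl(\eta\nabla\phi\otimes\nabla\phi+\xi(\phi)\nabla M\odot\nabla M\bigr)-(\nabla m)^\top H,\\
\dvr v&=0,\\
\gamma(\phi)\bigl(\tder M+(v\cdot\nabla)M\bigr)&=h-\beta M\times h,\qquad |M|=1,\\
h&=\dvr(\xi(\phi)\nabla M)+\xi(\phi)|\nabla M|^2M+\phi_+\bigl(H-(H\cdot M)M\bigr),\\
\tder\phi+v\cdot\nabla\phi&=\Delta\mu,\\
\mu&=-\eta\Delta\phi+\Psi'(\phi)+\tfrac12\xi'(\phi)|\nabla M|^2-1_{\{\phi>0\}}M\cdot H.
\end{aligned}
\end{equation}
On $\partial\Omega$ we impose $v=0$, $\xi(\phi)\partial_nM=0$ and $\partial_n\phi=\partial_n\mu=0$, and at $t=0$ we prescribe $(v_0,\phi_0,M_0)$. Here $\nu,\eta>0$ and $\beta\in\R$ are constants, $(\nabla M\odot\nabla M)_{ij}=\partial_iM\cdot\partial_jM$, and
\[
\xi(s)=s_+^2,\qquad \Psi(s)=\eta^{-1}s^2(1-s)^2 .
\]
The relaxation coefficient $\gamma$ vanishes in the non-magnetic phase, see \eqref{gam}. For $\gamma(s)=s_+$ the third equation is the Landau--Lifshitz--Gilbert equation. For $\gamma=\xi$ and $\beta=0$ it is a gradient flow for $m$.

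Our starting point is the work of Kalousek, Mitra and Schl\"omerkemper \cite{KMS}. They derived a model of this type and proved global existence under two relaxations. They replace the constraint $|M|=1$ by a penalty with a fixed parameter $\alpha>0$, and they assume that $\xi$ is bounded away from zero, so that both fluids are magnetic. Our main result, Theorem~\ref{Thm:Main}, removes both relaxations. Removing the second one is in fact what allows us to remove the first one with strong compactness. Exchange energy that tries to concentrate expels the magnetic fluid, and a singularity of $M$ at a zero of $\xi(\phi)$ carries no energy.

Section~\ref{sec:main} contains the theorem and an outline of its proof, and Section~\ref{sec:model} explains the model. We solve a regularized system in Section~\ref{sec:reg}. The core of the article is the compactness theorem of Section~\ref{sec:comp}, which is applied in Section~\ref{sec:proof}. Section~\ref{sec:comments} treats two variants, one of them a liquid crystal model of Ericksen, and discusses the assumption on $\gamma$. Three auxiliary facts are recorded in the appendix.

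We now describe earlier work. The result of \cite{KMS} was extended to unmatched densities in \cite{KMS2}, again with both relaxations. Degenerate weights were introduced for mixtures of a nematic and a Newtonian fluid in the modeling and numerical papers \cite{YFLS} (linear in the concentration) and \cite{SY} (quadratic, as here). It is pointed out in \cite[Section~3]{KMS} that the analysis there does not reach such weights. For the ferrofluid model of \cite{NST}, in a modified form, Lanthaler and Weber \cite{LaW} prove global existence with a non-magnetic phase allowed. That model has neither exchange energy nor a saturation constraint.

With the constraint $|M|=1$, the main difficulty is that $\nabla M\odot\nabla M$ is only bounded in $L^1$ and may concentrate. For a single fluid in two dimensions we refer to \cite{KKS,Ko}. In three dimensions, Lin and Wang \cite{LW} obtain strong compactness for the simplified Ericksen--Leslie system when the director lies in a hemisphere, and Kortum and Wang \cite{KW} treat axisymmetric flows. For constant $\xi$, strong compactness fails in general even for harmonic maps, because harmonic spheres can bubble off.

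The gradient part of our energy is that of Ericksen's liquid crystals with variable degree of orientation \cite{Er}. Lin \cite{Lin} studied its minimizers as harmonic maps into a cone and proved their continuity; see also \cite{AHL}. Related degenerate evolution problems are analyzed in \cite{CGLL,BFP}. We need a counterpart of Lin's theory for Ginzburg--Landau approximations that have no minimizing property. We know of no earlier global existence result for a three-dimensional two-phase flow with exchange energy and the exact constraint.

\section{Functional framework, main result and ideas of its proof}\label{sec:main}

The spaces $L^2_{\dvr}$ and $W^{1,2}_{0,\dvr}$ are the closures of the solenoidal fields of class $C_c^\infty(\Omega)$ in $L^2$ and $W^{1,2}$. Function spaces are taken over $\Omega$ unless indicated otherwise, and repeated indices are summed. For $m\in L^2$, extended by zero, $-H[m]$ is the orthogonal projection of $m$ onto the gradient fields in $L^2(\R^3)$. Thus $\|H[m]\|_{L^2(\R^3)}\leq\|m\|_{L^2}$, and the derivative of $m\mapsto\frac12\int_{\R^3}|H[m]|^2$ is $-H[m]$. We assume that, for some $c_\gamma>0$,
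\begin{equation}\label{gam}
\gamma\in C^1((0,\infty)),\qquad 0<\gamma(s)\leq c_\gamma s\ \text{ for }s>0,\qquad \gamma(s)=0\ \text{ for }s\leq0 .
\end{equation}

A pair $(\phi,M)$ is called \emph{admissible} if $\phi\in W^{1,2}$, $|M|=1$ on $\{\phi>0\}$, $M=0$ elsewhere, and $m=\phi_+M\in W^{1,2}$. We then set $\partial_iM=(\partial_im-M\partial_i\phi)/\phi$ on $\{\phi>0\}$ and $\partial_iM=0$ elsewhere. With this convention $|\nabla m|^2=|\nabla\phi_+|^2+\xi(\phi)|\nabla M|^2$. Moreover, $b(\phi)M$ belongs to $W^{1,2}$ and obeys the product rule for every $b\in C_c^\infty((0,\infty))$. The energy and the stress are
\begin{gather*}
E(v,\phi,M)=\int_\Omega\Bigl(\frac12|v|^2+\frac\eta2|\nabla\phi|^2+\Psi(\phi)+\frac12\xi(\phi)|\nabla M|^2\Bigr)+\frac12\int_{\R^3}|H[m]|^2,\\
S=\eta\nabla\phi\otimes\nabla\phi+\xi(\phi)\nabla M\odot\nabla M .
\end{gather*}

\begin{mydef}\label{DefWS}
A weak solution to \eqref{sys} is a quintuple $(v,\phi,M,\mu,h)$ with the following properties. The pair $(\phi,M)(t)$ is admissible for a.a.\ $t$,
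\begin{gather*}
v\in L^\infty(0,T;L^2_{\dvr})\cap L^2(0,T;W^{1,2}_{0,\dvr}),\qquad \phi,m\in L^\infty(0,T;W^{1,2}),\qquad \mu\in L^2(0,T;W^{1,2}),\\
h=\sqrt{\gamma(\phi)}\,j\ \text{ with }j\in L^2(Q_T),\qquad M\cdot h=0,
\end{gather*}
and, with $D_t=\tder+v\cdot\nabla$,
\begin{align}
\iQ\bigl(-v\cdot D_t\psi_1+\nu\nabla v:\nabla\psi_1\bigr)&=\int_\Omega v_0\cdot\psi_1(0)+\iQ\bigl(S:\nabla\psi_1-H\cdot(\psi_1\cdot\nabla)m\bigr),\label{W1}\\
-\iQ b(\phi)M\cdot D_t\psi_2&=\int_\Omega b(\phi_0)M_0\cdot\psi_2(0)-\iQ\nabla\mu\cdot\nabla\bigl(b'(\phi)M\cdot\psi_2\bigr)\notag\\
&\quad+\iQ\frac{b(\phi)}{\gamma(\phi)}(h-\beta M\times h)\cdot\psi_2,\label{W2}\\
\iQ h\cdot(M\times\psi_2)&=\iQ\bigl(-\xi(\phi)\partial_iM\cdot(M\times\partial_i\psi_2)+H\cdot(m\times\psi_2)\bigr),\label{W3}\\
\iQ\bigl(-\phi D_t\psi_3+\nabla\mu\cdot\nabla\psi_3\bigr)&=\int_\Omega\phi_0\psi_3(0),\label{W4}\\
\iQ\bigl(\mu\phi\psi_3-\eta\nabla\phi\cdot\nabla(\phi\psi_3)\bigr)&=\iQ\bigl(\Psi'(\phi)\phi+\xi(\phi)|\nabla M|^2-m\cdot H\bigr)\psi_3\label{W5}
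\end{align}
for all solenoidal $\psi_1\in C_c^\infty(\Omega\times[0,T))$, all $\psi_2,\psi_3\in C_c^\infty(\Ob\times[0,T))$ and all $b\in C_c^\infty((0,\infty))$.
\end{mydef}

Identity \eqref{W2} is the evolution equation for $M$, localized to the set on which $M$ is defined. Identity \eqref{W3} and the condition $M\cdot h=0$ determine $h$. In \eqref{W5} the equation for $\mu$ has been multiplied by $\phi$. This allows for walls on which $\phi$ vanishes and has a kink while $M$ jumps.

\begin{thm}\label{Thm:Main}
Assume \eqref{gam}. Let $v_0\in L^2_{\dvr}$ and let $(\phi_0,M_0)$ be admissible with $\int_\Omega\phi_0>0$. Then \eqref{sys} has a weak solution with the following additional properties.
\begin{enumerate}
\item[(i)] For a.a.\ $t\in(0,T)$,
\[
E(v,\phi,M)(t)+\int_0^t\int_\Omega\bigl(\nu|\nabla v|^2+|\nabla\mu|^2+|j|^2\bigr)\leq E(v_0,\phi_0,M_0).
\]
\item[(ii)] For a.a.\ $t\in(0,T)$, the functions $\phi(t)$ and $m(t)$ are continuous on $\Ob$. In particular, $M(t)$ is continuous wherever $\phi(t)>0$.
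\item[(iii)] The solution is a limit of solutions to the penalized non-degenerate system \eqref{reg}, whose stress tensors converge to $S$ strongly in $L^1(Q_T)$.
\item[(iv)] If $\gamma(s)=o(s)$ as $s\to0_+$, then for all $X\in C^1(\overline{Q_T};\R^3)$ with $X\cdot n=0$ on $\partial\Omega$,
\begin{equation}\label{inner}
\iQ\Bigl(\bigl(\tfrac12\operatorname{tr}S+\Psi(\phi)\bigr)\dvr X-S:\nabla X\Bigr)=\iQ\bigl(h\cdot(X\cdot\nabla)M-\mu X\cdot\nabla\phi-H\cdot(X\cdot\nabla)m\bigr).
\end{equation}
\end{enumerate}
\end{thm}

Identity \eqref{inner} says that no force is concentrated on the free boundary $\{\phi=0\}$. It also shows that the forces in \eqref{W1} can be written as $\mu\nabla\phi-(\nabla M)^\top h$, which is the form used in \cite{KMS}.

\medskip
\noindent\textbf{Ideas of proof.}
We replace $\xi$ by a function $\xi_\delta\geq\delta^2$ and penalize the constraint. As in \cite{LW}, we work at times at which the dissipation is bounded. There $(\phi,M)$ solves an elliptic system with right-hand sides bounded in $L^2$. We prove that $\phi$, and $M$ on $\{\phi>0\}$, are equicontinuous as $\delta\to0$. Strong convergence of the gradients then follows quickly.

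The equation for $\mu$ shows that $\Delta\phi^2$ dominates the energy density. Hence the scaled energy is small on \emph{every} small ball; this use of a convex function goes back to \cite{GH}. The usual small energy regularity theory does not apply, however. Even if the mean of $\phi$ on a ball is of order one, $\phi$ might drop to zero on a set of small capacity, and there the equation for $M$ degenerates.

We exclude such holes in three steps. First, a frequency function of Almgren type shows that the energy stays small \emph{relative to $\phi^2$} down to the radius $\delta^4$. Frequency functions were used for minimizers in \cite{Lin} and for a singularly perturbed system in \cite{CL}; we take the smoothed form from \cite{DS}. Second, at the radius $\delta^4$ the penalty is a lower order term. So $(\phi,M)$ is almost harmonic as a map into a warped product $\R\times\R^3$ of nonpositive curvature, and its oscillation is small. Third, a suitable subsolution lets us carry this oscillation bound back up, one dyadic scale at a time, to a radius independent of $\delta$.

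\section{Derivation of the model and related discussion}\label{sec:model}

We follow the energetic approach of \cite{KMS}, whose order parameter corresponds to $2\phi-1$. Saturation means that the length of the magnetization is prescribed by the amount of magnetic material, that is, $|m|=\phi_+$. The exchange energy density $\frac12|\nabla m|^2$ is then the sum of $\frac12\xi(\phi)|\nabla M|^2$ and a term which, in the physical range $\phi\geq0$, only changes the value of $\eta$. This leads to the quadratic weight and to the energy $E$. The chemical potential is $\mu=\delta E/\delta\phi$, and $h$ is the part of $-\delta E/\delta M$ tangent to the sphere.

The tangential part of the effective field $H_{\rm eff}=-\delta E/\delta m$ is $h/\phi$. Therefore the Landau--Lifshitz--Gilbert equation
\[
D_tM=-\beta M\times H_{\rm eff}-M\times(M\times H_{\rm eff})
\]
is \eqref{sys}$_3$ with $\gamma(s)=s_+$. If the magnetization instead follows a gradient flow, as in \cite{KMS}, then the tangential parts of $D_tm$ and $H_{\rm eff}$ agree. This is \eqref{sys}$_3$ with $\gamma(s)=s_+^2$ and $\beta=0$. Both laws satisfy \eqref{gam}.

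Transporting $\phi$ and $M$ with the flow produces the force $\mu\nabla\phi-(\nabla M)^\top h$. Its divergence form comes from the following identity, which we state for an arbitrary smooth weight $\xi$ and potential $W$. Put
\[
e=\tfrac12|\nabla M|^2+W(M),\qquad w=\tfrac\eta2|\nabla\phi|^2+\xi(\phi)e .
\]
Let $\phi,M\in W^{2,2}$ have vanishing normal derivatives, and set
\[
f=-\eta\Delta\phi+\xi'(\phi)e,\qquad k=-\dvr(\xi(\phi)\nabla M)+\xi(\phi)W'(M).
\]
The product rule gives $\dvr(w\,\mathrm{Id}-S)=f\nabla\phi+(\nabla M)^\top k$. Hence, for Lipschitz fields $X$ tangent to $\partial\Omega$,
\begin{equation}\label{Poh}
\int_\Omega\bigl(w\dvr X-S:\nabla X\bigr)=-\int_\Omega\bigl(fX\cdot\nabla\phi+k\cdot(X\cdot\nabla)M\bigr).
\end{equation}

\section{Existence of weak solutions to a regularized model}\label{sec:reg}

Let $0<\delta<\frac12$ and $\alpha^2\geq\delta$. Choose a smooth bounded function $\rho_\delta$ with $0\leq\rho_\delta'\leq1$ which is convex on $(-\infty,1/\delta]$, concave on $[2\delta,\infty)$, and satisfies
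\[
\rho_\delta(s)=\delta\ \text{ for }s\leq0,\qquad \rho_\delta(s)=s\ \text{ for }2\delta\leq s\leq1/\delta .
\]
Set $\xi_\delta=\rho_\delta^2$ and $\gamma_\delta=\gamma(\rho_\delta)\rho_\delta'+\delta^2$. Then $\gamma_\delta\to\gamma$ locally uniformly as $\delta\to0$, and
\begin{equation}\label{rho}
\delta\leq\rho_\delta(s)\leq s_++\delta,\qquad 0\leq s\xi_\delta'(s)\leq2\xi_\delta(s),\qquad \delta^2\leq\gamma_\delta\leq c_\gamma\xi_\delta'+\xi_\delta .
\end{equation}
Let $W_\alpha(z)=(|z|^2-1)^2/(4\alpha^2)$ and $e_\alpha(M)=\frac12|\nabla M|^2+W_\alpha(M)$. Fix a smooth map of the form $\varpi(z)=\theta(|z|)z$ with $|\varpi|\leq1$ and $\varpi(z)=z/|z|$ for $|z|\geq\frac12$. Its derivative $D\varpi$ is bounded and symmetric. With $H=H[\rho_\delta(\phi)\varpi(M)]$, the regularized system is
\begin{equation}\label{reg}
\begin{aligned}
\tder v+(v\cdot\nabla)v-\nu\Delta v+\nabla p&=\mu\nabla\phi-(\nabla M)^\top h,\qquad\dvr v=0,\\
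\tder M+(v\cdot\nabla)M&=\gamma_\delta(\phi)^{-1}\bigl(h-\beta\varpi(M)\times h\bigr),\\
h&=\dvr(\xi_\delta(\phi)\nabla M)-\xi_\delta(\phi)W_\alpha'(M)+\rho_\delta(\phi)D\varpi(M)H,\\
\tder\phi+v\cdot\nabla\phi&=\Delta\mu,\\
\mu&=-\eta\Delta\phi+\Psi'(\phi)+\xi_\delta'(\phi)e_\alpha(M)-\rho_\delta'(\phi)\varpi(M)\cdot H,
\end{aligned}
\end{equation}
with the same boundary conditions. Its energy $E_\delta$ is obtained from $E$ by using this field $H$ and replacing $\frac12\xi(\phi)|\nabla M|^2$ by $\xi_\delta(\phi)e_\alpha(M)$.

\begin{thm}\label{Thm:Reg}
Let $v_0\in L^2_{\dvr}$ and $\phi_0,M_0\in W^{1,2}$ with $|M_0|\leq1$. Then \eqref{reg} has a weak solution with these data such that $v,\phi,\mu$ lie in the spaces of Definition~\ref{DefWS}, and
\[
M\in L^\infty(0,T;W^{1,2}),\quad |M|\leq1,\quad \tder M\in L^2(0,T;L^{3/2}),\quad\tder\phi\in L^2(0,T;(W^{1,2})'),\quad h\in L^2(Q_T).
\]
For a.a.\ $t$, the equations for $h$ and $\mu$ hold against all test functions in $W^{1,2}\cap L^\infty$, and
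\begin{equation}\label{Ereg}
E_\delta(v,\phi,M)(t)+\int_0^t\int_\Omega\Bigl(\nu|\nabla v|^2+|\nabla\mu|^2+\frac{|h|^2}{\gamma_\delta(\phi)}\Bigr)\leq E_\delta(v_0,\phi_0,M_0).
\end{equation}
\end{thm}

\begin{proof}
Constants in this proof may depend on $\delta$ and $\alpha$. Let $\Pi_N$ be the projection onto the first $N$ eigenfunctions of the Neumann Laplacian. We first fix $K\in\mathbb N$ and replace $\gamma_\delta(\phi)$ by $\Gamma=\gamma_\delta(\Pi_K\phi)$.

\emph{Step 1: Galerkin approximation.} We seek $v^N$ in the span of the first $N$ Stokes eigenfunctions and $\phi^N,\mu^N,M^N,h^N$ in the range of $\Pi_N$, and we project all equations and data accordingly. This is a system of ordinary differential equations with locally Lipschitz right-hand side. Testing the three evolution equations with $v^N$, $-h^N$ and $\mu^N$ gives \eqref{Ereg} as an equality, with $\Gamma$ and the projected data. So the solutions are global and obey the corresponding bounds uniformly in $N$ and $K$. The mean of $\mu^N$ is bounded as well, since $\xi_\delta'$ is bounded and $\xi_\delta\geq\delta^2$.

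By the equations, $\tder\phi^N$ and $\tder M^N$ are bounded in $L^2(0,T;(W^{1,2})')$. The force is bounded in $L^2(0,T;L^1)$, so $\tder v^N$ is bounded in $L^2(0,T;(W^{2,2}\cap W^{1,2}_{0,\dvr})')$. By the Aubin--Lions lemma we may assume that $v^N\to v$ in $L^2(Q_T)$ and $(\phi^N,M^N)\to(\phi,M)$ in $C([0,T];L^q)$ for all $q<6$, in addition to weak convergence in the energy spaces.

Now test the equation for $h^N$ with $M^N-\Pi_NM$. The terms $h^N$, $W_\alpha'(M^N)$ and $H^N$ are bounded in $L^2(Q_T)$, so
\[
\iQ\xi_\delta(\phi^N)\nabla M^N:\nabla(M^N-\Pi_NM)\to0 .
\]
Since $\xi_\delta(\phi^N)\nabla\Pi_NM$ converges strongly in $L^2(Q_T)$, we conclude that $\nabla M^N\to\nabla M$ in $L^2(Q_T)$. This is the monotonicity argument of \cite{KMS}. We can now pass to the limit in every term, writing $\mu\nabla\phi$ as $-\phi\nabla\mu$ up to a gradient. The energy inequality follows by lower semicontinuity, the stated class of test functions by approximation, and the regularity of $\tder M$ from its equation.

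\emph{Step 2: maximum principle.} Let $u=(|M|-1)_+$ and $Z=uM/|M|$. Then $Z\cdot(\varpi(M)\times h)=0$, $D\varpi(M)Z=0$, $W_\alpha'(M)\cdot Z\geq0$ and $\nabla M:\nabla Z\geq|\nabla u|^2$. Since $\nabla\Gamma^{-1}$ is bounded for fixed $K$,
\[
\frac{d}{dt}\int_\Omega\frac{u^2}2=\int_\Omega h\cdot\frac Z\Gamma\leq-\int_\Omega\xi_\delta(\phi)\Bigl(\frac{|\nabla u|^2}\Gamma+u\nabla u\cdot\nabla\Gamma^{-1}\Bigr)\leq C_K\int_\Omega u^2 .
\]
Thus $|M|\leq1$.

\emph{Step 3.} The bounds of Step 1 do not depend on $K$. We let $K\to\infty$ by the same compactness argument, now testing with $M^K-M$.
\end{proof}

\section{Strong compactness for the stationary equations}\label{sec:comp}

Let $\Lambda\geq1$. We denote by $\mathcal S(\Lambda,\alpha,\delta)$ the set of pairs $\phi,M\in W^{1,2}$ with $|M|\leq1$ that solve
\begin{align}
-\eta\Delta\phi+\sigma&=f,\qquad\text{where }\sigma=\xi_\delta'(\phi)e_\alpha(M),\label{S1}\\
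-\dvr(\xi_\delta(\phi)\nabla M)+\xi_\delta(\phi)W_\alpha'(M)&=k\label{S2}
\end{align}
against all test functions in $W^{1,2}\cap L^\infty$, for some $f,k,g$ with
\begin{equation}\label{S3}
|k|\leq\bigl(\xi_\delta'(\phi)+\xi_\delta(\phi)\bigr)^{1/2}g,\qquad\|\phi\|_{L^2}+\|f\|_{L^2}+\|g\|_{L^2}\leq\Lambda .
\end{equation}

\begin{thm}\label{Thm:Comp}
Let $\delta_n\to0$, $\alpha_n\to\alpha\in[0,\infty)$, $\alpha_n^2\geq\delta_n$ and $(\phi_n,M_n)\in\mathcal S(\Lambda,\alpha_n,\delta_n)$. Then, along a subsequence, $\phi_n\to\phi$ in $C(\Ob)\cap W^{1,2}$, and $M_n\to M$ locally uniformly and in $W^{1,2}_{loc}$ on $U=\{x\in\Ob:\phi(x)>0\}$. Moreover,
\begin{equation}\label{strongS}
\begin{gathered}
\rho_{\delta_n}(\phi_n)\nabla M_n\to\phi_+\nabla M\ \text{ in }L^2,\\
\xi_{\delta_n}(\phi_n)W_{\alpha_n}(M_n)\to\xi(\phi)W_\alpha(M)\quad\text{and}\quad\phi_n\sigma_n\to2\xi(\phi)e_\alpha(M)\ \text{ in }L^1,
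\end{gathered}
\end{equation}
where the limits are zero outside $U$. If $\alpha=0$, then $|M|=1$ in $U$ and $W_0$ is read as $0$.
\end{thm}

Until Section~\ref{ss:end} we fix $(\phi,M)\in\mathcal S(\Lambda,\alpha,\delta)$. We write $\xi_\delta$ for $\xi_\delta(\phi)$, $e$ for $e_\alpha(M)$, and $w=\frac\eta2|\nabla\phi|^2+\xi_\delta e$. Constants $c$ depend only on $\Omega$ and $\eta$. Constants $C$ and the symbol $O(\cdot)$ may also depend on $\Lambda$, but not on $\alpha$ or $\delta$.

\subsection{Reflection and first estimates}

We extend $\phi,M,f,k,g$ to a neighborhood $\Omega'$ of $\Ob$ by even reflection along the normals. Let $\mathsf g$ be the Euclidean metric in $\Omega$ and its pull-back under the reflection in $\Omega'\setminus\Omega$. The differential of the reflection is orthogonal on $\partial\Omega$. Hence $\mathsf g$ is Lipschitz and $|\mathsf g-\mathrm{Id}|\leq c\operatorname{dist}(\cdot,\Omega)$. The extended functions solve \eqref{S1} and \eqref{S2} in $\Omega'$, with the differential operators and $|\nabla M|^2$ taken with respect to $\mathsf g$. Our balls $B_r=B_r(x)$ are Euclidean, with $x\in\Ob$ and $r\leq r_0$ for a small $r_0=r_0(\Omega)<1$. On such a ball $|\mathsf g-\mathrm{Id}|\leq cr$.

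\begin{lem}\label{Lem:H2}
We have $\phi,M\in W^{2,2}_{loc}(\Omega')$. In particular, they are continuous.
\end{lem}

\begin{proof}
No uniformity in $\alpha$ and $\delta$ is claimed here. Each component of $M$ solves a uniformly elliptic equation with right-hand side in $L^2$. By De Giorgi's theorem it is locally H\"older continuous with some exponent $\kappa\in(0,\frac14]$. Caccioppoli's inequality then bounds the integrals of $|\nabla M|^2$ and $|f-\sigma|$ over small balls of radius $r$ by a multiple of $r^{1+2\kappa}$. The potential of such a density is continuous, so $\phi$ is continuous. Now \eqref{S2} has continuous coefficients, and $L^2\subset W^{-1,6}$ gives $\nabla M\in L^6_{loc}$. Hence $\Delta\phi\in L^2_{loc}$ and $\phi\in W^{2,2}_{loc}$. Finally, expanding the divergence in \eqref{S2} gives $\Delta M\in L^2_{loc}$.
\end{proof}

The source $\sigma$ is nonnegative and vanishes on $\{\phi\leq0\}$. By \eqref{S1} and Kato's inequality,
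\begin{equation}\label{sub}
-\eta\Delta\phi\leq|f|,\qquad-\eta\Delta(s-\phi)_+\leq|f|\quad\text{for every constant }s\leq0 .
\end{equation}
Lemma~\ref{Lem:Moser} gives $|\phi|\leq C$. From now on $\delta$ is so small that this bound is less than $1/\delta$. Then $\|k\|_{L^2}\leq C$, and
\begin{equation}\label{cone}
0\leq\phi\sigma\leq2\xi_\delta e\ \text{ everywhere},\qquad\xi_\delta=\phi^2\ \text{ and }\ \phi\sigma=2\xi_\delta e\ \text{ on }\{\phi\geq2\delta\}.
\end{equation}

\begin{lem}\label{Lem:Morrey}
For every ball $B_r$ and every $\lambda\geq0$,
\begin{gather}
\int_{B_r}(w+\sigma)\leq Cr,\qquad\int_{B_r}\bigl(|f||\nabla\phi|+|k||\nabla M|\bigr)\leq Cr^{1/2},\label{Morrey}\\
\int_{B_r\cap\{\phi\leq\lambda\}}\xi_\delta e\leq C(\lambda+\sqrt\delta)\,r.\label{low}
\end{gather}
\end{lem}

\begin{proof}
Let $\zeta$ be a standard cut-off function for $B_r$ in $B_{2r}$. Test \eqref{S1} successively with $\zeta^2\phi$, with $\zeta$ and with $\zeta^2\min\{\phi_+,4\delta\}$. Using $|\phi|\leq C$ and $\int_{B_{2r}}|f|\leq Cr^{3/2}$ we get
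\begin{equation}\label{three}
\int_{B_r}|\nabla\phi|^2\leq Cr,\qquad\int_{B_r}\sigma\leq Cr,\qquad\int_{\{0<\phi<4\delta\}}\zeta^2|\nabla\phi|^2\leq C\delta r,
\end{equation}
where the first bound, on $B_{2r}$, is used to obtain the other two.

Let $b=1$ on $(-\infty,2\delta]$, $b=0$ on $[4\delta,\infty)$, and let $b$ be affine in between. Test \eqref{S2} with $b(\phi)^2\zeta^2M$. On $\{\phi\leq4\delta\}$ we have $\xi_\delta\leq c\delta^2$ and $|k|\leq c\sqrt\delta\,g$. Also $|M|\leq1$ and $W_\alpha(M)+|W_\alpha'(M)|\leq c/\delta$. Therefore
\[
\int b(\phi)^2\zeta^2\xi_\delta e\leq c\int_{\{2\delta<\phi<4\delta\}}\zeta^2|\nabla\phi|^2+c\int\bigl(\delta^2|\nabla\zeta|^2+\delta\zeta^2+\sqrt\delta\,g\zeta^2\bigr)\leq C\sqrt\delta\,r .
\]
On $\{2\delta\leq\phi\leq\lambda\}$ we have $\xi_\delta e\leq\lambda\sigma/2$ by \eqref{cone}. This proves \eqref{low}. Taking $\lambda=\sup|\phi|$ gives the first bound in \eqref{Morrey}. The second follows from the Cauchy--Schwarz inequality, since $|k||\nabla M|\leq g(2\sigma+2w)^{1/2}$ by \eqref{S3}.
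\end{proof}

\subsection{The frequency function}

Let $\chi=1$ on $[0,\frac12]$, $\chi(t)=2-2t$ on $[\frac12,1]$ and $\chi=0$ on $[1,\infty)$. Fix $x\in\Ob$. Let $y$ be the position relative to $x$ and $\partial_\varrho=\frac y{|y|}\cdot\nabla$. With $\chi$ and $\chi'$ evaluated at $|y|/r$, define the Euclidean integrals
\begin{align*}
D(r)&=\frac2r\int\chi w,& P(r)&=\frac\eta{r^2}\int|\chi'|\frac{\phi^2}{|y|},\\
I(r)&=\frac\eta{r^2}\int|\chi'|\,\phi\,\partial_\varrho\phi,& J(r)&=\frac\eta{r^2}\int|\chi'|\,|y|\,|\partial_\varrho\phi|^2 .
\end{align*}
Then $I^2\leq PJ$, and $D+P+|I|\leq C$ by Lemma~\ref{Lem:Morrey}. We also write
\[
\phi_{x,r}=\fint_{B_r(x)}\phi,\qquad\Theta(x,r)=\frac1r\int_{B_r(x)}w ,
\]
so that $\Theta(x,r)\leq D(2r)$.

\begin{lem}\label{Lem:Mono}
For $\delta^4\leq r<r_0$,
\begin{equation}\label{mono}
rP'=2I,\qquad|I-D|\leq Cr^{1/8},\qquad rD'\geq2J-Cr^{1/2},
\end{equation}
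and consequently
\begin{equation}\label{log}
D(r)\leq\frac C{\log(r_0/r)} .
\end{equation}
\end{lem}

\begin{proof}
The first identity follows by substituting $y=rz$ in $P$. Testing \eqref{S1} with $\chi\phi/r$ gives
\[
I=\frac1r\int\chi\bigl(\eta|\nabla\phi|^2+\phi\sigma\bigr)+O(r^{1/2}).
\]
The error accounts for $f$ and for the replacement of $\mathsf g$ by the Euclidean metric, which costs $O(r)$ by \eqref{Morrey}. By \eqref{cone} and \eqref{low} with $\lambda=2\delta$, the main term differs from $D$ by at most $C\sqrt\delta\leq Cr^{1/8}$.

By Lemma~\ref{Lem:H2} we may carry out the computation leading to \eqref{Poh} in $\Omega'$ with $X=\chi y$. Since $\mathsf g$ is Lipschitz, it produces additional terms bounded by $c\int(|X|+r|\nabla X|)w\leq Cr^2$. The right-hand side of \eqref{Poh} is $O(r^{3/2})$ by \eqref{Morrey}. As $3w-\operatorname{tr}S=w+2\xi_\delta W_\alpha(M)$, we obtain
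\[
\int\chi\bigl(w+2\xi_\delta W_\alpha(M)\bigr)-\int|\chi'|\frac{|y|}r\bigl(w-\eta|\partial_\varrho\phi|^2-\xi_\delta|\partial_\varrho M|^2\bigr)=O(r^{3/2}).
\]
Since $rD'=\frac2r\int\bigl(|\chi'|\frac{|y|}r-\chi\bigr)w$, this gives the last claim in \eqref{mono}.

The first two claims imply $\int_r^{r_0}D(s)\frac{ds}s\leq\frac12P(r_0)+C\leq C$. The third implies $D(r)\leq D(s)+Cs^{1/2}$ for $s\geq r$. Together these give \eqref{log}.
\end{proof}

We call a ball $B_r(x)$ \emph{$\eps$-good} if $r\geq\delta^4$, $\phi_{x,r}>0$ and
\begin{equation}\label{good}
\Theta(x,r)+r^{1/2}\leq\eps\,\phi_{x,r}^2 .
\end{equation}

\begin{lem}\label{Lem:Down}
For $a,\eps\in(0,1)$ there is $R_0=R_0(a,\eps,\Lambda)>0$ with the following property. If $R\leq R_0$ and $\phi_{x,R}\geq a$, then $B_r(x)$ is $\eps$-good for every $r\in[\delta^4,R/2]$.
\end{lem}

\begin{proof}
We may assume $\delta^4\leq R/2$. By Poincar\'e's inequality, with $c_0=\sqrt{3\pi\eta}$,
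\begin{equation}\label{Pmean}
\bigl|\sqrt{P(r)}-c_0|\phi_{x,r}|\bigr|\leq c\sqrt{\Theta(x,r)} .
\end{equation}
Hence, by \eqref{log}, $P(R)\geq c_0^2a^2/2$ and $\phi_{x,R/2}>0$ if $R_0$ is small. Let $r_1\in[\delta^4,R)$ be minimal such that
\begin{equation}\label{boot}
P(r)\geq\tfrac12P(R)(r/R)^{1/32}\qquad\text{for all }r\in[r_1,R].
\end{equation}
On this interval \eqref{mono} and $J\geq I^2/P$ give
\[
r\Bigl(\frac DP\Bigr)'\geq\frac{2I(I-D)}{P^2}-\frac{Cr^{1/2}}P\geq-\frac{Cr^{1/8}}{P^2}\geq-Ca^{-4}(rR)^{1/16}.
\]
Integrating and using \eqref{log}, we find
\[
\frac{D(r)}{P(r)}\leq\eps_R:=Ca^{-4}\Bigl(\frac1{\log(r_0/R)}+R^{1/8}\Bigr)\qquad\text{on }[r_1,R].
\]
Next, $r(\log P)'\leq2\eps_R+Cr^{1/8}/P$. Integrating once more with \eqref{boot} yields
\[
P(r)\geq e^{-C\eps_R}(r/s)^{2\eps_R}P(s)\qquad\text{for }r_1\leq r\leq s\leq R .
\]
For small $R_0$ this makes \eqref{boot} strict at $r_1$, so $r_1=\delta^4$. It also gives $P(2r)\leq2P(r)$ for $r\in[\delta^4,R/2]$, and thus $\Theta(x,r)\leq D(2r)\leq2\eps_RP(r)$. By \eqref{Pmean} we get $P(r)\leq4c_0^2\phi_{x,r}^2$. In particular, $\phi_{x,r}$ does not vanish, and by continuity in $r$ it is positive. Finally, \eqref{boot} gives $r^{1/2}\leq Ca^{-2}R^{1/2}P(r)$. So \eqref{good} holds if $R_0$ is small.
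\end{proof}

\subsection{Oscillation estimates}

Set
\[
\omega(x,r)=\osc_{B_r(x)}\log\phi+\osc_{B_r(x)}M,
\]
with $\omega(x,r)=\infty$ unless $\phi>0$ in $B_r(x)$.

\begin{lem}\label{Lem:Osc}
There are $\vartheta>0$ and $\eps_0=\eps_0(\Lambda)>0$ such that the following holds. Let $B_r(x)$ be $\eps$-good with $\eps\leq\eps_0$, and assume that $r=\delta^4$ or that $\omega(x,r)\leq\vartheta$. Then $\omega(x,r/2)\leq C_1\eps^{1/8}$, where $C_1=C_1(\Lambda)$.
\end{lem}

\begin{proof}
Write $\bar\phi=\phi_{x,r}$. From \eqref{good} and $r\geq\delta^4$ we get
\begin{equation}\label{above}
\delta\leq\sqrt\eps\,\bar\phi .
\end{equation}

\emph{The case $r=\delta^4$.} Let $\tilde\rho=\rho_\delta$ on $(-\infty,1/\delta]$ and $\tilde\rho(s)=s$ for larger $s$. This function is smooth and convex, and $\tilde\rho(s)\geq\max\{s,\delta\}$. Equip $\R\times\R^3$ with the metric $\eta\,ds^2+\tilde\rho(s)^2|dz|^2$ and its distance $d$. By \eqref{S1} and \eqref{S2}, the tension field of the map $u=(\phi,M)$ is
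\[
\tau=\Bigl(\Delta\phi-\frac{\xi_\delta'|\nabla M|^2}{2\eta},\ \frac{\dvr(\xi_\delta\nabla M)}{\xi_\delta}\Bigr)=\Bigl(\frac{\xi_\delta'W_\alpha(M)-f}\eta,\ W_\alpha'(M)-\frac k{\xi_\delta}\Bigr).
\]
Its length in the target metric is at most $C\delta^{-1}(1+|f|+|k|)$. Hence $r^{1/2}\|\tau\|_{L^2}\leq C\delta\leq C\sqrt\eps\,\bar\phi$.

Integration along segments gives $\fint_{B_r}\fint_{B_r}d(u(y),u(y'))^2\,dy\,dy'\leq c\,\Theta(x,r)$. So there is a point $p=(s_0,z_0)$ with $\fint_{B_r}d(u,p)^2\leq c\eps\bar\phi^2$. Lemma~\ref{Lem:NPC} gives $-\Delta d(u,p)\leq|\tau|$, and Lemma~\ref{Lem:Moser} yields
\[
d(u,p)\leq C\sqrt\eps\,\bar\phi\qquad\text{in }B_{r/2}.
\]
The coordinate $s$ is $\eta^{-1/2}$-Lipschitz with respect to $d$. Thus $|s_0-\bar\phi|$ and $|\phi-\bar\phi|$ are at most $C\sqrt\eps\,\bar\phi$ in $B_{r/2}$. For small $\eps_0$ and $y\in B_{r/2}$, the geodesic from $p$ to $u(y)$ therefore stays in $\{s\geq\bar\phi/2\}$, where $\tilde\rho\geq\bar\phi/2$. It follows that $|M-z_0|\leq C\sqrt\eps$ in $B_{r/2}$. This proves the claim.

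\emph{The case $\omega(x,r)\leq\vartheta$.} If $\vartheta$ and $\eps_0$ are small, then $\frac12\leq\phi/\bar\phi\leq2$ in $B_r$, and $\phi\geq2\delta$ there by \eqref{above}. So $\xi_\delta=\phi^2$ in $B_r$, and $\mathcal L=\dvr\bigl((\phi/\bar\phi)^2\nabla\,\cdot\,\bigr)$ is uniformly elliptic. For a smooth function $F$, \eqref{S2} gives
\begin{equation}\label{LF}
\mathcal LF(M)=(\phi/\bar\phi)^2\bigl(D^2F(M)(\nabla M,\nabla M)+DF(M)\cdot W_\alpha'(M)\bigr)-\bar\phi^{-2}DF(M)\cdot k .
\end{equation}
By \eqref{good}, the function $q_0=\bar\phi^{-2}(|f|+|k|)$ satisfies $r^{1/2}\|q_0\|_{L^2(B_r)}\leq C\eps$, and $r^{-1}\int_{B_r}e\leq c\eps$. We claim that there are $z_0\in\R^3$ and functions $F$ and $q\geq q_0$ such that, in $B_r$,
\begin{equation}\label{claim}
\begin{gathered}
\tfrac12|M-z_0|^2\leq F(M)\leq c|M-z_0|^2\leq c,\qquad\fint_{B_r}|M-z_0|^2\leq c\sqrt\eps,\\
\mathcal LF(M)\geq\tfrac14e-cq,\qquad r^{1/2}\|q\|_{L^2(B_r)}\leq C\sqrt\eps .
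\end{gathered}
\end{equation}

If $r^2\leq\sqrt\eps\,\alpha^2$, take $z_0=\fint_{B_r}M$, $F(z)=|z-z_0|^2$ and $q=q_0+\alpha^{-2}$. Then \eqref{claim} follows from \eqref{LF} and Poincar\'e's inequality.

If $r^2>\sqrt\eps\,\alpha^2$, then $\fint_{B_r}(1-|M|^2)^2\leq c\eps\alpha^2/r^2\leq c\sqrt\eps$. With Poincar\'e's inequality this provides a unit vector $z_0$ such that $\fint_{B_r}|M-z_0|^2\leq c\sqrt\eps$. For small $\eps_0$ we then have $|M-z_0|\leq2\vartheta$ in $B_r$. Take $q=q_0$ and
\[
F(z)=\Bigl|\frac z{|z|}-z_0\Bigr|^2+(|z|-1)^2 .
\]
At $z_0$ this function vanishes together with its gradient, and its Hessian is $2\,\mathrm{Id}$. We fix $\vartheta\leq\frac14$ so small that $D^2F\geq\mathrm{Id}$ for $|z-z_0|\leq2\vartheta$. For these $z$ we also have
\[
DF(z)\cdot W_\alpha'(z)=2\alpha^{-2}|z|(|z|+1)(|z|-1)^2\geq W_\alpha(z).
\]
So \eqref{LF} gives \eqref{claim} again.

Lemma~\ref{Lem:Moser} applied to $F(M)$ now gives $|M-z_0|\leq C\eps^{1/8}$ in $B_{r/2}$. Applied to $\phi/\bar\phi-1$, using \eqref{sub}, it gives $\phi/\bar\phi\leq1+C\sqrt\eps$ there. For the lower bound on $\phi$, we use \eqref{S1} and $\bar\phi\leq C$ to compute
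\[
\mathcal L\Bigl(\frac{\bar\phi}\phi\Bigr)=-\frac{\Delta\phi}{\bar\phi}=\frac{f-2\phi e}{\eta\bar\phi}\geq-\frac4\eta e-Cq .
\]
By \eqref{claim}, the function $V=\bar\phi/\phi-1+16\eta^{-1}F(M)$ therefore satisfies $\mathcal LV\geq-Cq$. Moreover, $\fint_{B_r}V^2\leq c\sqrt\eps$. A last application of Lemma~\ref{Lem:Moser} gives $\bar\phi/\phi\leq1+C\eps^{1/4}$ in $B_{r/2}$.
\end{proof}

\begin{lem}\label{Lem:Equi}
For every $a\in(0,1)$ there are $R_1,\delta_1>0$, depending only on $a$ and $\Lambda$, such that for $\delta\leq\delta_1$ each $x\in\Ob$ satisfies one of the following alternatives:
\[
\omega(x,R_1)\leq a,\qquad\text{or}\qquad\sup_{B_{R_1}(x)}\phi\leq3a\ \text{ and }\ \osc_{B_{R_1}(x)}\phi\leq4a .
\]
\end{lem}

\begin{proof}
For $y\in\Ob$ and small $r$, all values of $(\phi,M)$ in $B_{4r}(y)$ are attained in $\Ob\cap B_{12r}(y)$. Each point of this set is joined to $y$ by a curve in $\Ob$ of length at most $cr$. Covering the curve by balls, we find $L=L(\Omega)\geq1$ such that
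\begin{equation}\label{chain}
\omega(y,4r)\leq L\sup\{\omega(z,r):z\in\Ob\cap B_{Lr}(y)\}.
\end{equation}
Fix $\eps\leq\eps_0$ with $LC_1\eps^{1/8}\leq\min\{\vartheta,a\}$. Take $R\leq R_0(a,\eps,\Lambda)$ small, and put $R_1=R/(8L)$ and $\delta_1^4\leq R_1$. By \eqref{log}, $\Theta(x,2R)$ is then as small as we wish.

Suppose that $\phi_{x,2R}<2a$. Apply Lemma~\ref{Lem:Moser} in $B_{2R}(x)$ to $\phi-\phi_{x,2R}$ and to $(\min\{\phi_{x,2R},0\}-\phi)_+$, using \eqref{sub} and Poincar\'e's inequality. For small $R$ we obtain
\[
\min\{\phi_{x,2R},0\}-a\leq\phi\leq\phi_{x,2R}+a\qquad\text{in }B_R(x).
\]
This gives the second alternative.

Suppose that $\phi_{x,2R}\geq2a$. For small $R$, Poincar\'e's inequality gives $\phi_{y,R}\geq a$ for all $y\in\Ob\cap B_R(x)$. By Lemma~\ref{Lem:Down}, all balls with these centers and with radii in $[\delta^4,R/2]$ are $\eps$-good. Let $\ell_i=2^{i-1}\delta^4$. We claim that, as long as $\ell_i\leq2R_1$,
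\[
\omega(y,\ell_i)\leq C_1\eps^{1/8}\qquad\text{for all }y\in\Ob\cap B_{R-L\ell_i}(x).
\]
For $i=0$ this is the first case of Lemma~\ref{Lem:Osc}. Assume the claim for $i$, and let $y\in\Ob\cap B_{R-2L\ell_i}(x)$. Then \eqref{chain} gives $\omega(y,4\ell_i)\leq\vartheta$, and the second case of Lemma~\ref{Lem:Osc} gives the claim for $i+1$. The last admissible $\ell_i$ exceeds $R_1$, so the first alternative holds.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Comp}}\label{ss:end}

By Lemma~\ref{Lem:Equi}, the bounded sequence $\phi_n$ is equicontinuous. So a subsequence converges uniformly to some $\phi$. If $\phi(x)>3a$, the second alternative fails at $x$ for large $n$. Hence $M_n$ is equicontinuous at each point of $U$, and we may assume that $M_n\to M$ locally uniformly in $U$. By \eqref{Morrey}, these convergences also hold weakly in $W^{1,2}$ and $W^{1,2}_{loc}(U)$, and $\sigma_n$ is bounded in $L^1$. Therefore
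\[
\eta\int_\Omega\nabla\phi_n\cdot\nabla(\phi_n-\phi)=\int_\Omega(f_n-\sigma_n)(\phi_n-\phi)\to0,
\]
and $\phi_n\to\phi$ in $W^{1,2}$.

Let $0\leq\zeta\in C^1(\Ob)$ have compact support in $U$. Write
\[
\xi_{\delta_n}(\phi_n)W_{\alpha_n}'(M_n)=-\kappa_nM_n,\qquad\kappa_n=\alpha_n^{-2}\xi_{\delta_n}(\phi_n)(1-|M_n|^2)\geq0 .
\]
If $\alpha>0$, then $\kappa_n$ is bounded. If $\alpha=0$, then \eqref{Morrey} forces $|M|=1$, so $|M_n|\to1$ uniformly on $\operatorname{supp}\zeta$. Testing \eqref{S2} with $\zeta M_n$ then shows that $\int\zeta\kappa_n$ is bounded, and hence
\[
\int_\Omega\zeta\,\xi_{\delta_n}(\phi_n)W_{\alpha_n}(M_n)=\frac14\int_\Omega\zeta\kappa_n(1-|M_n|^2)\to0 .
\]
In both cases, testing \eqref{S2} with $\zeta(M_n-M)$ gives $\int\zeta\,\xi_{\delta_n}(\phi_n)\nabla M_n:\nabla(M_n-M)\to0$. So $M_n\to M$ strongly in $W^{1,2}_{loc}(U)$. With \eqref{cone}, this proves \eqref{strongS} on $\{\phi\geq\lambda\}$ for every $\lambda>0$.

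For large $n$ the remaining set lies in $\{\phi_n\leq2\lambda\}$. There the integrals of $\xi_{\delta_n}(\phi_n)e_{\alpha_n}(M_n)$ and $\phi_n\sigma_n$ are at most $C(\lambda+\sqrt{\delta_n})$, by \eqref{low} and \eqref{cone}. Letting $\lambda\to0$ completes the proof.\qed

\section{Proof of Theorem~\ref{Thm:Main}}\label{sec:proof}

In this section $C$ depends only on the data. Let $\delta_n\to0$ and $\alpha_n=\sqrt{\delta_n}$. With $m_0=(\phi_0)_+M_0$, define
\[
M_{0,n}=\frac{m_0}{\max\{\phi_0,\delta_n\}}\in W^{1,2},\qquad|M_{0,n}|\leq1 .
\]
On $\{\phi_0\geq\delta_n\}$ we have $M_{0,n}=M_0$ and $\xi_{\delta_n}(\phi_0)\leq4\xi(\phi_0)$. On $\{\phi_0<\delta_n\}$ we have $\xi_{\delta_n}(\phi_0)e_{\alpha_n}(M_{0,n})\leq2|\nabla m_0|^2+\delta_n$, and $\nabla m_0=0$ a.e.\ on $\{\phi_0\leq0\}$. Also $\rho_{\delta_n}(\phi_0)\varpi(M_{0,n})\to m_0$ in $L^2$. By dominated convergence,
\begin{equation}\label{E0}
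E_{\delta_n}(v_0,\phi_0,M_{0,n})\to E(v_0,\phi_0,M_0).
\end{equation}
Let $(v_n,\phi_n,M_n,\mu_n,h_n)$ be the solutions from Theorem~\ref{Thm:Reg} with these data. We abbreviate
\[
\rho_n=\rho_{\delta_n}(\phi_n),\quad\gamma_n=\gamma_{\delta_n}(\phi_n),\quad j_n=h_n/\sqrt{\gamma_n},\quad m_n=\rho_n\varpi(M_n),\quad H_n=H[m_n].
\]
The quantities $\sigma_n$, $w_n$ and $S_n$ are formed with $\xi_{\delta_n}$ and $W_{\alpha_n}$. Subsequences are not relabeled.

\subsection{Compactness of the sequence of approximate solutions}

\subsubsection{Uniform bounds}
By \eqref{Ereg} and \eqref{E0}, the functions $v_n$, $\phi_n$ and $m_n$ are bounded in the spaces of Definition~\ref{DefWS}. Furthermore, $w_n$ is bounded in $L^\infty(0,T;L^1)$, and $\nabla\mu_n$ and $j_n$ are bounded in $L^2(Q_T)$.

For a.a.\ $t$, the pair $(\phi_n,M_n)(t)$ solves \eqref{S1} and \eqref{S2} with
\[
f=\mu_n-\Psi'(\phi_n)+\rho_{\delta_n}'(\phi_n)\varpi(M_n)\cdot H_n,\qquad k=\rho_nD\varpi(M_n)H_n-h_n .
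\]
By \eqref{rho}, we can take $g=C(|j_n|+|H_n|)$ in \eqref{S3}. This is where the upper bound in \eqref{gam} enters. Hence
\begin{equation}\label{slice}
(\phi_n,M_n)(t)\in\mathcal S(\Lambda_n(t),\alpha_n,\delta_n),\qquad\Lambda_n(t)=C\bigl(1+\|\mu_n(t)\|_{L^2}+\|j_n(t)\|_{L^2}\bigr).
\end{equation}
In particular $\phi_n(t)$ is bounded, and we may test the equation for $\mu_n$ with it. Since $0\leq\phi_n\sigma_n\leq2w_n$, we get $|\int_\Omega\mu_n\phi_n|\leq C$. As $\int_\Omega\phi_n=\int_\Omega\phi_0>0$, Poincar\'e's inequality gives $|\int_\Omega\mu_n|\leq C(1+\|\nabla\mu_n\|_{L^2})$. Testing also with $1$, we conclude that
\begin{equation}\label{Lam}
\|\mu_n\|_{L^2(0,T;W^{1,2})}+\|\Lambda_n\|_{L^2(0,T)}+\|\sigma_n\|_{L^1(Q_T)}\leq C .
\end{equation}
By Lemma~\ref{Lem:H2}, identity \eqref{Poh} applies for a.a.\ $t$. With the above $f$ and $k$ it reads
\begin{equation}\label{innern}
\int_\Omega\bigl((w_n+\Psi(\phi_n))\dvr X-S_n:\nabla X\bigr)=\int_\Omega\bigl(h_n\cdot(X\cdot\nabla)M_n-\mu_nX\cdot\nabla\phi_n-H_n\cdot(X\cdot\nabla)m_n\bigr).
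\end{equation}
Taking $X=\psi_1$ shows that the approximate solutions satisfy \eqref{W1}.

\subsubsection{Compactness in time}
The bounds on $\tder v_n$ and $\tder\phi_n$ given by \eqref{W1} and \eqref{W4} allow us to apply the Aubin--Lions lemma. We obtain $v_n\to v$ in $L^2(Q_T)$, and $\phi_n\to\phi$ a.e.\ and in $C([0,T];L^q)$ for $q<6$. We may also assume that $\mu_n\rightharpoonup\mu$ in $L^2(0,T;W^{1,2})$ and $j_n\rightharpoonup j$ in $L^2(Q_T)$. We set $h=\sqrt{\gamma(\phi)}\,j$.

Let $G(s,z)$ be smooth and supported, with respect to $s$, in a compact subset of $(0,\infty)$. Lemma~\ref{Lem:Chain} gives, for $\psi\in C_c^\infty(\Ob\times[0,T))$,
\begin{equation}\label{ren}
\begin{split}
&-\iQ G(\phi_n,M_n)(\tder+v_n\cdot\nabla)\psi+\iQ\nabla\mu_n\cdot\nabla\bigl(G_s(\phi_n,M_n)\psi\bigr)\\
&\qquad=\int_\Omega G(\phi_0,M_{0,n})\psi(0)+\iQ\frac{G_z(\phi_n,M_n)}{\sqrt{\gamma_n}}\cdot\bigl(j_n-\beta\varpi(M_n)\times j_n\bigr)\psi .
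\end{split}
\end{equation}
For large $n$, both $\rho_{\delta_n}$ and $\gamma_{\delta_n}$ are bounded below uniformly on the support of $G$. Hence $G(\phi_n,M_n)$ and $G_s(\phi_n,M_n)$ are bounded in $L^\infty(0,T;W^{1,2})$. By \eqref{ren}, $\tder G(\phi_n,M_n)$ is bounded in $L^2(0,T;(W^{3,2})')$. So $G(\phi_n,M_n)$ is relatively compact in $L^2(Q_T)$.

We apply this to $G=b(s)z$ for countably many $b$, and obtain $M$ such that $M_n\to M$ a.e.\ in $\{\phi>0\}$. There $|M|=1$, by the bound on $w_n$. We set $M=0$ elsewhere. Since $\rho_n\to0$ and $\gamma_n\to0$ a.e.\ in $\{\phi\leq0\}$, we get, with $m=\phi_+M$,
\begin{equation}\label{zero}
m_n\to m,\quad\rho_nM_n\to m,\quad\sqrt{\gamma_n}\,M_n\to\sqrt{\gamma(\phi)}\,M,\quad H_n\to H[m]\qquad\text{in }L^2(Q_T).
\end{equation}
Moreover, $m_n\rightharpoonup^*m$ in $L^\infty(0,T;W^{1,2})$. So $(\phi,M)(t)$ is admissible for a.a.\ $t$.

\subsubsection{Strong convergence of the gradients}
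Define
\begin{align*}
d_n(t)&=\|\nabla\phi_n-\nabla\phi\|_{L^2}^2+\|\rho_n\nabla M_n-\phi_+\nabla M\|_{L^2}^2\\
&\quad+\|\rho_n^2W_{\alpha_n}(M_n)\|_{L^1}+\bigl\|\phi_n\sigma_n-\xi(\phi)|\nabla M|^2\bigr\|_{L^1}.
\end{align*}
The energy bound gives $d_n\leq C$. Fix $\Lambda\geq1$. Consider a time $t$ at which \eqref{slice} holds for all $n$ and the pointwise convergences above hold for a.a.\ $x$. Every subsequence with $\Lambda_n(t)\leq\Lambda$ has a further subsequence as in Theorem~\ref{Thm:Comp}, and its limit must be $(\phi,M)(t)$. Hence $1_{\{\Lambda_n\leq\Lambda\}}d_n\to0$ a.e.\ in $(0,T)$. Dominated convergence and \eqref{Lam} give
\[
\limsup_{n\to\infty}\int_0^Td_n\leq C\sup_n|\{\Lambda_n>\Lambda\}|\leq C\Lambda^{-2}.
\]
Since $\Lambda$ is arbitrary,
\begin{equation}\label{strong}
d_n\to0\qquad\text{in }L^1(0,T).
\end{equation}
In particular, $S_n\to S$ and $w_n\to\frac12\operatorname{tr}S$ in $L^1(Q_T)$, which proves (iii).

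By Fatou's lemma, $\liminf_n\Lambda_n(t)<\infty$ for a.a.\ $t$. At such times Theorem~\ref{Thm:Comp} shows that $\phi(t)$ is continuous on $\Ob$ and that $M(t)$ is continuous on $\{\phi(t)>0\}$. Since $|m|=\phi_+$, this proves (ii).

\subsection{The energy inequality}
By \eqref{zero}, \eqref{strong} and the strong convergence of $v_n$ and $\phi_n$, we may assume that $E_{\delta_n}(v_n,\phi_n,M_n)(t)\to E(v,\phi,M)(t)$ for a.a.\ $t$. The dissipation is weakly lower semicontinuous. Thus \eqref{Ereg} and \eqref{E0} imply (i).

\subsection{Recovering the weak formulations}
The convergences above allow us to pass to the limit in \eqref{W1} and \eqref{W4}.

For $G$ as in \eqref{ren}, \eqref{strong} implies $G_s(\phi_n,M_n)\to G_s(\phi,M)$ in $L^2(0,T;W^{1,2})$. The coefficients of $j_n$ in \eqref{ren} converge boundedly a.e. So \eqref{ren} passes to the limit. The choice $G=b(s)z$ gives \eqref{W2}. For $G=b(s)(|z|^2-1)$ only the last term survives, and we obtain $M\cdot h=0$.

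To get \eqref{W3}, we test the equation for $h_n$ with $M_n\times\psi_2$, as is customary for maps into spheres (see \cite{AS}). The penalty term drops out, and
\[
\iQ j_n\cdot(\sqrt{\gamma_n}M_n\times\psi_2)=\iQ\bigl(-\rho_n\partial_iM_n\cdot(\rho_nM_n\times\partial_i\psi_2)+D\varpi(M_n)H_n\cdot(\rho_nM_n\times\psi_2)\bigr).
\]
We pass to the limit using \eqref{zero}, \eqref{strong} and $D\varpi(M)=\mathrm{Id}-M\otimes M$ on $\{\phi>0\}$.

To get \eqref{W5}, we test the equation for $\mu_n$ with $\phi_n\psi_3$. We then use \eqref{strong} and the convergence $\phi_n\rho_{\delta_n}'(\phi_n)\varpi(M_n)\to m$ in $L^2(Q_T)$.

\subsection{The balance of forces on the free boundary}
Assume that $\gamma(s)=o(s)$. Then for every $\eps>0$ there is $C_\eps$ with $\gamma(s)\leq\eps s+C_\eps s^2$ for $s>0$. Consequently
\[
\gamma_n|\nabla M_n|^2\leq\eps\sigma_n+(C_\eps+1)|\rho_n\nabla M_n|^2 .
\]
By \eqref{Lam} and \eqref{strong}, the left-hand side is equi-integrable and its integral over $\{\phi\leq0\}$ tends to zero. On $\{\phi>0\}$ we may assume that $\nabla M_n\to\nabla M$ a.e. Vitali's theorem gives $\sqrt{\gamma_n}\nabla M_n\to\sqrt{\gamma(\phi)}\nabla M$ in $L^2(Q_T)$. We can now integrate \eqref{innern} in time and pass to the limit. This proves (iv) and completes the proof of Theorem~\ref{Thm:Main}.\qed

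\section{Further comments}\label{sec:comments}

\subsection{The penalized model with a degenerate weight}
Theorem~\ref{Thm:Comp} also allows $\alpha_n=\alpha>0$ to stay fixed. Omit the stray field, take $\beta=0$, and require $|M|\leq1$ instead of $|M|=1$ in admissible pairs. Then Section~\ref{sec:proof}, with $m_n=\rho_nM_n$, gives global weak solutions to the system of \cite{KMS} with the degenerate weight $\xi(s)=s_+^2$ and the factor $\gamma(\phi)$ in front of $D_tM$. In \eqref{W5} and in $E$, the quantity $|\nabla M|^2$ becomes $2e_\alpha(M)$. The equation for $h_n$ is tested with $\psi_2$ itself, so that \eqref{W3} and the condition $M\cdot h=0$ are replaced by
\[
\iQ h\cdot\psi_2=-\iQ\xi(\phi)\bigl(\nabla M:\nabla\psi_2+W_\alpha'(M)\cdot\psi_2\bigr).
\]

\subsection{Liquid crystals with variable degree of orientation}
Omit the stray field, take $\beta=0$ and $\gamma=\xi$, and replace the Cahn--Hilliard equation by $D_t\phi=-\mu$. Then \eqref{sys} is a simplified form of Ericksen's model \cite{Er}, with degree of orientation $\phi$, unit director $M$, Newtonian viscous stress and an arbitrary ratio $\eta$ of the two elastic constants. For all admissible data with $\phi_0\geq0$, Theorem~\ref{Thm:Main} holds for this system, and $\phi\geq0$. Here $\mu\in L^2(Q_T)$, each term $\nabla\mu\cdot\nabla u$ in \eqref{W2} and \eqref{W4} is replaced by $\mu u$, and $|\nabla\mu|^2$ in (i) is replaced by $\mu^2$.

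Indeed, we use $D_t\phi=\delta\Delta\mu-\mu$ in \eqref{reg}, which does not affect the proof of Theorem~\ref{Thm:Reg}. The energy inequality now bounds $\mu_n$ in $L^2(Q_T)$ directly and shows that $\delta_n\nabla\mu_n\to0$ in $L^2(Q_T)$. Section~\ref{sec:proof} then applies. Finally, let $\phi_-=(-\phi)_+$. For a.a.\ $t$ we may use $\psi_3=\min\{\phi_-/\eps,1\}$ in \eqref{W5}, and $\eps\to0$ gives $\int_{\{\phi<0\}}\mu\phi\geq0$. Hence $\frac d{dt}\int_\Omega\phi_-^2\leq0$.

\subsection{The condition on the relaxation coefficient}
Among the powers $\gamma(s)=s_+^\theta$, the Landau--Lifshitz--Gilbert value $\theta=1$ is the threshold for Theorem~\ref{Thm:Comp}. More precisely, that theorem fails if the first condition in \eqref{S3} is replaced by $|k|\leq\phi_+^{\theta/2}g$ with $0\leq\theta<1$.

To see this, let $\eta=1$, let $R$ be small, $a=R^3$ and $0<\ell\ll a$. Fix $\zeta\in C_c^\infty((0,1))$ with $\zeta\geq0$ and $\int\zeta^2=1$. On $B_R$, with $r=|x|$, put
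\[
\sigma=\frac a{\ell r^2}\,\zeta\Bigl(\frac{r-a}\ell\Bigr)^2,\qquad f=\frac{24}7\,1_{\{R/2<r<R\}} .
\]
Let $\phi$ be the radial solution of $\Delta\phi=\sigma-f$ that equals $\ell/a$ in $B_a$. It is nondecreasing in $r$, with $\phi'(R)=0$ and $\phi(R)=1+o(1)$. Its Dirichlet integral is comparable to $a$. Let $M=(\cos u,\sin u,0)$, where $u$ is radial, $u'=\sqrt{\sigma/\phi}$ and $u(R)=0$.

For $\delta$ small, \eqref{S1} holds. The function $k$ defined by \eqref{S2} is supported in the shell $a<r<a+\ell$. There $\phi$ is comparable to $\ell/a$ and $|k|\leq ca^{-2}$. So $\int|k|^2\phi^{-\theta}\leq ca^{\theta-2}\ell^{1-\theta}$.

Place about $R^{-3}$ disjoint copies of this ball in $\Omega$, extend $(\phi,M)$ by constants, and let $R\to0$, with $\ell\to0$ fast enough. Then $g\to0$ in $L^2$ and $f$ stays bounded. The pairs $(\phi,M)$ converge in $L^2$ to a constant with $\phi=1$, but $\|\nabla\phi\|_{L^2}$ and $\int_\Omega f$ stay bounded away from zero. So the convergence is not strong, and the limit violates \eqref{S1}.

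This example concerns the compactness theorem only. We do not know whether weak solutions exist for $\gamma\equiv1$, or for the linear weight of \cite{YFLS}, for which the equality in \eqref{cone} is lost. We make no claim about uniqueness.

\appendix
\section{}

The first lemma is the local boundedness theorem for subsolutions, see \cite[Theorem~8.17]{GT}.

\begin{lem}\label{Lem:Moser}
Let $A$ be a bounded, measurable, uniformly elliptic matrix field on $B_r\subset\R^3$. Let $u\in W^{1,2}(B_r)$ satisfy $-\dvr(A\nabla u)\leq q$ with $q\in L^2(B_r)$. Then
\[
\sup_{B_{r/2}}u\leq c\Bigl(\fint_{B_r}u_+^2\Bigr)^{1/2}+c\,r^{1/2}\|q\|_{L^2(B_r)},
\]
where $c$ depends only on the ellipticity bounds.
\end{lem}

\begin{lem}\label{Lem:NPC}
Let $\rho:\R\to\R$ be smooth and convex with $\inf\rho>0$. Let $d$ be the distance of the metric $\eta\,ds^2+\rho(s)^2|dz|^2$ on $\R\times\R^3$. If $u\in W^{2,2}_{loc}(\Omega';\R\times\R^3)$ has tension field $\tau$ with respect to $\mathsf g$ and this metric, then $-\Delta d(u,p)\leq|\tau|$ weakly for every point $p$.
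\end{lem}

\begin{proof}
The target is complete and simply connected. Its sectional curvatures are convex combinations of $-\rho''/(\eta\rho)$ and $-(\rho')^2/(\eta\rho^2)$, hence nonpositive. So $d(\cdot,p)$ is convex and its square is smooth; see \cite{BO} for these facts. For $\eps>0$, the function $\Phi=(d(\cdot,p)^2+\eps^2)^{1/2}$ is therefore smooth, convex and $1$-Lipschitz. Thus $\Delta\Phi(u)=\operatorname{Hess}\Phi(\nabla u,\nabla u)+d\Phi(\tau)\geq-|\tau|$. Now let $\eps\to0$.
\end{proof}

\begin{lem}\label{Lem:Chain}
Let $\phi,M$ have the regularity stated in Theorem~\ref{Thm:Reg}. Let $G(s,z)$ be smooth with compact support in $s$, and let $\psi\in C_c^\infty(\Ob\times[0,T))$. Then
\[
-\iQ G(\phi,M)\tder\psi-\int_\Omega G(\phi_0,M_0)\psi(0)=\int_0^T\langle\tder\phi,G_s(\phi,M)\psi\rangle+\iQ G_z(\phi,M)\cdot\tder M\,\psi .
\]
\end{lem}

\begin{proof}
Extend $(\phi,M)$ by its initial value for $t<0$ and mollify in time. The identity holds for the mollified functions. These converge in $L^2(W^{1,2})$ and $C(L^2)$ on the time support of $\psi$. Their time derivatives converge in $L^2((W^{1,2})')$ and $L^2(L^{3/2})$, respectively. The derivatives of $G$ are bounded on $\R\times\{|z|\leq1\}$. So the factor $G_s$ converges in $L^2(W^{1,2})$, the factor $G_z$ converges in $L^2(L^3)$, and the identity passes to the limit.
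\end{proof}

\end{document}
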